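\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lmm}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hmm}{\hat{\mu}}

\title{Short proofs for least squares under convex constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the mean of a Gaussian vector is estimated by projecting the data
on to a closed convex set. Chatterjee proved in 2014 that the error of this
estimator lies within $O(\max\{\sqrt{t_\mu},1\})$ of a number $t_\mu$ defined
through expected Gaussian maxima, and that the estimator is admissible up to a
universal constant. This note gives (a)~a proof of the first theorem from one
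deterministic inequality and one application of Gaussian concentration, which
also reduces the deviation to the optimal $O(1)$, and (b)~a proof of the second
theorem, with constant $1/9$, that needs no fixed point theorem, no packing
argument and no compactness assumption. Each proof takes about a page.
\end{abstract}

\section{Theory}

\subsection{The setup}
Let $K$ be a nonempty closed convex subset of $\rr^n$, and let $P_K(x)$ be the
point of $K$ nearest to $x$ in the Euclidean norm $\|\cdot\|$. We observe
$\mu+Z$, where $\mu\in\rr^n$ is unknown and $Z$ is a standard Gaussian vector.
The least squares estimator (LSE) of $\mu$ is
\[
\hmm:=P_K(\mu+Z).
\]
The constrained lasso and isotonic regression are familiar instances.

Chatterjee \cite{cha} proved two theorems about $\hmm$ that hold for every $K$.
His main result \cite[Theorem~1.1]{cha} determines the size of the error
$\|\hmm-\mu\|$. The second \cite[Theorem~1.4]{cha} says that no estimator beats
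$\hmm$ by more than a constant factor on all of $K$. We prove both in full, and
the two proofs are independent of each other. Apart from elementary facts, the
first uses only the Pr\'ekopa--Leindler inequality and the second only the
Gaussian Poincar\'e inequality.

\subsection{Main result}
For $t\ge0$, put
\[
f_\mu(t):=\ee\Bigl(\sup_{\nu\in K:\ \|\nu-\mu\|\le t}Z\cdot(\nu-\mu)\Bigr)
-\frac{t^2}{2},
\]
where $\sup\emptyset=-\infty$, and let $t_c:=\dist(\mu,K)$. We do not assume
that $\mu\in K$.

\begin{teo}\label{main}
The function $f_\mu$ equals $-\infty$ on $[0,t_c)$, is finite and strictly
concave on $[t_c,\infty)$, and tends to $-\infty$ at infinity. It has a unique
maximizer $t_\mu$, and for every $\delta\ge0$,
\begin{equation}\label{sharp}
\pp\bigl(\|\hmm-\mu\|\ge t_\mu+\delta\bigr)\le e^{-\delta^2/2},\qquad
\pp\bigl(\|\hmm-\mu\|\le t_\mu-\delta\bigr)\le e^{-\delta^2/2}.
\end{equation}
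In particular, for every $x\ge0$,
\begin{equation}\label{old}
\pp\bigl(\bigl|\|\hmm-\mu\|-t_\mu\bigr|\ge x\sqrt{t_\mu}\bigr)
\le3\exp\biggl(-\frac{x^4}{32(1+x/\sqrt{t_\mu})^2}\biggr).
\end{equation}
\end{teo}

Chatterjee's theorem is this statement without \eqref{sharp}. (When $t_\mu=0$,
the right side of \eqref{old} is read as $3$.) The stronger bound \eqref{sharp}
is what the short argument naturally gives. It also sharpens the risk estimate
of \cite[Corollary~1.2]{cha}.

\begin{cor}\label{risk}
Both $\ee\|\hmm-\mu\|$ and $(\ee\|\hmm-\mu\|^2)^{1/2}$ differ from $t_\mu$ by at
most $2$.
\end{cor}

The closest earlier work is as follows. Van de Geer and Wainwright \cite{vw}
observed that $\|\hmm-\mu\|$ is a $1$-Lipschitz function of $Z$, and therefore
has sub-Gaussian tails around its mean. That argument is very short, but it does
not connect the mean with $t_\mu$, so it does not give \eqref{old}. Chen,
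Guntuboyina and Zhang \cite{cgz} extended Chatterjee's upper tail bound to
penalized estimators, and remarked that the relation between the two centers was
not completely clear. Bellec \cite{bellec} showed that their square roots differ
by at most a constant, which still allows a gap of order $\sqrt{t_\mu}$. To our
knowledge, \eqref{sharp} and Corollary~\ref{risk} are new.

\subsection{Admissibility up to a universal constant}

\begin{teo}\label{adm}
For every Borel map $g:\rr^n\to\rr^n$, there is a point $\mu\in K$ at which
\[
\ee\|g(\mu+Z)-\mu\|^2\ge\tfrac19\,\ee\|\hmm-\mu\|^2.
\]
\end{teo}

Chatterjee obtained this with an unspecified constant. Chen, Guntuboyina and
Zhang \cite{cgz} shortened his proof, reached the constant $6.05\times10^{-6}$,
and showed that no constant above $1/2$ is possible. The simplest proof known to
us is that of Kur, Putterman and Rakhlin \cite{kpr}, who report the constant
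$10^{-2}$. They use a fixed point theorem to find, for compact $K$, a point at
which the LSE is unbiased. They then compare the variance of the LSE with a
local minimax risk by the probabilistic method. We follow their plan, but carry
out both steps differently.

\section{Examples}

\subsection{Subspaces}
Let $K$ be a subspace of dimension $p$ that contains $\mu$, and let $\chi_p$ be
the norm of a standard Gaussian vector in $\rr^p$. Then $\|\hmm-\mu\|$ has the
law of $\chi_p$, and $f_\mu(t)=t\,\ee\chi_p-t^2/2$. Thus $t_\mu=\ee\chi_p$, and
\eqref{sharp} is the classical concentration inequality for $\chi_p$. The case
$p=1$ shows that the factor $1/2$ in the exponent cannot be increased.

\subsection{Isotonic regression}
Let $K$ be the cone of nondecreasing vectors, and suppose that all increments of
$\mu$ are of order $1/n$. By \cite[Theorem~2.2]{cha}, $t_\mu$ is of order
$n^{1/6}$. The bound \eqref{old} locates the error within $O(n^{1/12})$ of
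$t_\mu$, while \eqref{sharp} locates it within $O(1)$.

\section{Proof sketches}

For Theorem~\ref{main}, let $F_w$ be the concave function obtained from the
definition of $f_\mu$ by dropping the expectation and setting $Z=w$. Chatterjee
shows that the error is the maximizer of $F_Z$, and traps this maximizer by
comparing $F_Z$ with $f_\mu$ at three points. The values being compared may
fluctuate on the scale $t_\mu$, which is why $\sqrt{t_\mu}$ appears in
\eqref{old}.

We keep his function and his concavity argument, but compare two noise vectors.
The error produced by the noise $z$ maximizes $F_w$ up to $\|w-z\|^2/2$, for
\emph{every} $w$. So if a single $z$ produces an error of at least
$t_\mu+\delta$, then
\[
F_w(t_\mu)-F_w(t_\mu+\delta)\le\tfrac12\|w-z\|^2\qquad\text{for all }w.
\]
The Gaussian average of the left side is at least $\delta^2/2$. Hence the set of
such $z$ is at mean square distance at least $\delta^2$ from $Z$, and this forces
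its probability to be at most $e^{-\delta^2/2}$. The lower tail is handled by the
same words.

For Theorem~\ref{adm}, we take a near minimizer $\mu\in K$ of
$\ee\dist(\mu+Z,K)^2$. At such a point the bias of the LSE is negligible, so its
risk $R$ is essentially its variance. We then use the law of the LSE at $\mu$ as
a prior. The Cram\'er--Rao and Poincar\'e inequalities show that every estimator
has average risk at least half that variance, while the LSE has average risk at
most $4R$.

\section{Proofs}

We begin with the usual description of the projection.

\begin{lmm}\label{proj}
For $x\in\rr^n$ and $v\in K$,
\begin{equation}\label{obtuse}
(x-P_K(x))\cdot(v-P_K(x))\le0.
\end{equation}
Moreover, the maps $P_K$ and $x\mapsto x-P_K(x)$ are $1$-Lipschitz.
\end{lmm}

\begin{proof}
The function $a\mapsto\|x-P_K(x)-a(v-P_K(x))\|^2$ on $[0,1]$ is smallest at
$a=0$. Differentiating there gives \eqref{obtuse}. Next let $u=x-y$ and
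$\Delta=P_K(x)-P_K(y)$. Adding \eqref{obtuse} for the pairs $(x,P_K(y))$ and
$(y,P_K(x))$ gives $\Delta\cdot(u-\Delta)\ge0$, and so
$\|\Delta\|^2+\|u-\Delta\|^2\le\|u\|^2$.
\end{proof}

The next lemma is a standard form of Gaussian concentration. It follows from
Talagrand's transportation inequality \cite{tal}, or from its dual form due to
Bobkov and G\"otze \cite{bg}. We include the short derivation of Maurey
\cite{maurey} and Bobkov and Ledoux \cite{bl}. It rests on the
Pr\'ekopa--Leindler inequality (see \cite{gardner}): if $0<\lambda<1$ and
$u,v,h$ are nonnegative integrable functions on $\rr^n$ such that
$h(\lambda z+(1-\lambda)w)\ge u(z)^\lambda v(w)^{1-\lambda}$ for all $z,w$, then
$\int h\ge(\int u)^\lambda(\int v)^{1-\lambda}$.

\begin{lmm}[Gaussian concentration]\label{conc}
Let $A\subseteq\rr^n$ be closed, and let $\psi:\rr^n\to\rr$ be Lipschitz. If
$\psi(w)\le\|w-z\|^2/2$ for all $w\in\rr^n$ and $z\in A$, then
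$\pp(Z\in A)\le e^{-\ee\psi(Z)}$.
\end{lmm}

\begin{proof}
The standard Gaussian density $\varphi$ satisfies
\[
\varphi(\lambda z+(1-\lambda)w)
=\varphi(z)^\lambda\varphi(w)^{1-\lambda}e^{\lambda(1-\lambda)\|w-z\|^2/2}.
\]
So we may take $h=\varphi$, $u=1_A\varphi$ and $v=e^{\lambda\psi}\varphi$ above.
With Jensen's inequality, this gives
\[
1\ge\pp(Z\in A)^\lambda\bigl(\ee e^{\lambda\psi(Z)}\bigr)^{1-\lambda}
\ge\pp(Z\in A)^\lambda e^{\lambda(1-\lambda)\ee\psi(Z)}.
\]
Raise both sides to the power $1/\lambda$ and let $\lambda\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
After translating $K$, we may assume that $\mu=0$. For $t<t_c$ the supremum
defining $f_\mu(t)$ is over the empty set. For $t\ge t_c$ the set
$K_t:=\{v\in K:\|v\|\le t\}$ is nonempty and compact, and we put
\[
M_w(t):=\max_{v\in K_t}w\cdot v,\qquad F_w(t):=M_w(t)-\frac{t^2}{2},
\]
so that $f_\mu(t)=\ee F_Z(t)$. The function $M_w$ is concave because
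$(1-a)K_t+aK_s\subseteq K_{(1-a)t+as}$ for $0\le a\le1$. It is continuous also at
$t_c$, by compactness, and $|M_w(t)|\le t\|w\|$. Hence $f_\mu$ is finite,
continuous and strictly concave on $[t_c,\infty)$, and tends to $-\infty$. So it
has a unique maximizer $t_\mu$. For $s\ge t_c$ and $0<a<1$, the concavity of
$\ee M_Z$ gives
\[
f_\mu(t_\mu)\ge f_\mu((1-a)t_\mu+as)
\ge(1-a)f_\mu(t_\mu)+af_\mu(s)+\tfrac12a(1-a)(s-t_\mu)^2.
\]
Rearranging, dividing by $a$ and letting $a\downarrow0$, we get
\begin{equation}\label{gap}
f_\mu(t_\mu)-f_\mu(s)\ge\tfrac12(s-t_\mu)^2.
\end{equation}

Now take any $z,w\in\rr^n$ and let $h=P_K(z)$. For $v\in K_{t_\mu}$, the bound
$\|v\|\le t_\mu$ and then \eqref{obtuse} give
\begin{align*}
\bigl(w\cdot v-\tfrac12t_\mu^2\bigr)-\bigl(w\cdot h-\tfrac12\|h\|^2\bigr)
&\le(w-h)\cdot(v-h)-\tfrac12\|v-h\|^2\\
&\le(w-z)\cdot(v-h)-\tfrac12\|v-h\|^2\le\tfrac12\|w-z\|^2.
\end{align*}
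Maximizing over $v$ and using $h\in K_{\|h\|}$, we obtain the key inequality
\begin{equation}\label{key}
F_w(\|P_K(z)\|)\ge F_w(t_\mu)-\tfrac12\|w-z\|^2.
\end{equation}

Fix $s\ge t_c$. Let $A$ be the closed set of all $z$ for which $s$ lies between
$t_\mu$ and $\|P_K(z)\|$, endpoints included. For $z\in A$ and any $w$, the
concavity of $F_w$ and \eqref{key} show that
\[
F_w(s)\ge\min\{F_w(t_\mu),\,F_w(\|P_K(z)\|)\}
\ge F_w(t_\mu)-\tfrac12\|w-z\|^2.
\]
Thus Lemma~\ref{conc} applies to the Lipschitz function
$\psi(w)=F_w(t_\mu)-F_w(s)$. Together with \eqref{gap}, it gives
\[
\pp(Z\in A)\le e^{f_\mu(s)-f_\mu(t_\mu)}\le e^{-(s-t_\mu)^2/2}.
\]
The choices $s=t_\mu\pm\delta$ prove \eqref{sharp}. (If $t_\mu-\delta<t_c$, the
second event in \eqref{sharp} is empty.) Finally, with $\delta=x\sqrt{t_\mu}$,
the fraction in \eqref{old} equals $\delta^4/(32(t_\mu+\delta)^2)$, which is at
most $\delta^2/2$. So \eqref{old} follows.
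\end{proof}

\begin{proof}[Proof of Corollary~\ref{risk}]
By \eqref{sharp},
$\ee(\|\hmm-\mu\|-t_\mu)^2\le\int_0^\infty4\delta e^{-\delta^2/2}\,d\delta=4$.
Apply the triangle inequality in $L^1$ and in $L^2$.
\end{proof}

We turn to Theorem~\ref{adm}. Denote the error, bias and risk of the LSE at
$\mu$ by
\[
e_\mu:=P_K(\mu+Z)-\mu,\qquad b(\mu):=\ee(e_\mu),\qquad R(\mu):=\ee\|e_\mu\|^2.
\]
The first of our two lemmas replaces the fixed point argument of \cite{kpr}.

\begin{lmm}[A point of small bias]\label{bias}
If $K$ has more than one point, then for every $\varepsilon>0$ there is
$\mu\in K$ with $\|b(\mu)\|^2\le\varepsilon R(\mu)$.
\end{lmm}

\begin{proof}
Let $D(\mu):=\ee\dist(\mu+Z,K)^2=\ee\|Z-e_\mu\|^2$ and $d:=\inf_KD$. For
$\mu\in K$ we have $\dist(\mu+z,K)\le\|z\|$, with strict inequality when $\mu+z$
is near another point of $K$. Therefore $d<n$.

The point $\mu+b(\mu)=\ee P_K(\mu+Z)$ belongs to $K$, and $Z-e_\mu$ has mean
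$-b(\mu)$. Bounding the distance to $K$ by the distance to $P_K(\mu+Z)$, we get
\[
d\le D(\mu+b(\mu))\le\ee\|Z-e_\mu+b(\mu)\|^2=D(\mu)-\|b(\mu)\|^2.
\]
Also, $\sqrt{R(\mu)}\ge\sqrt n-\sqrt{D(\mu)}$ by the triangle inequality in
$L^2$. Along a sequence in $K$ on which $D$ tends to $d$, it follows that $b$
tends to zero while $\liminf\sqrt R\ge\sqrt n-\sqrt d>0$.
\end{proof}

The second lemma is a special case of a bound of Klartag and Ordentlich
\cite[Corollary~1.3]{ko}, and we prove it directly. The use of the
Cram\'er--Rao inequality to establish admissibility goes back to Hodges and
Lehmann \cite{hl}, and a related computation for maximal correlation appears in
\cite{cly}. We need the Gaussian Poincar\'e inequality (see \cite{bgl}): if
$u:\rr^n\to\rr$ is locally Lipschitz and $\ee u(Z)^2<\infty$, then
$\var u(Z)\le\ee\|\nabla u(Z)\|^2$.

\begin{lmm}[Bayes risk]\label{bayes}
Let $\theta=T(W)$, where $T:\rr^n\to\rr^n$ is $1$-Lipschitz and $W$ is an
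independent copy of $Z$. Then for every Borel map $g:\rr^n\to\rr^n$,
\[
\ee\|g(\theta+Z)-\theta\|^2\ge\tfrac12\,\ee\|\theta-\ee\theta\|^2.
\]
\end{lmm}

\begin{proof}
Assume that the left side is finite. Fix a coordinate $i$ and let
$m(x):=\ee g_i(x+Z)$. There is some $x_0$ with $\ee g_i(x_0+Z)^2<\infty$, and
\[
m(x_0+y)=\ee\bigl(g_i(x_0+Z)\,e^{y\cdot Z-\|y\|^2/2}\bigr).
\]
By the Cauchy--Schwarz inequality we may differentiate under the expectation. So
$m$ is smooth on $\rr^n$, with $\nabla m(x)=\ee(Zg_i(x+Z))$. The coordinates of
$Z$ are centered and orthonormal in $L^2$, so Bessel's inequality gives the
Cram\'er--Rao bound
\[
\|\nabla m(x)\|^2\le\var g_i(x+Z).
\]
Since $T$ is $1$-Lipschitz, the Poincar\'e inequality for $m\circ T$ now gives
\[
\var m(\theta)\le\ee\|\nabla m(\theta)\|^2
\le\ee\var\bigl(g_i(\theta+Z)\mid\theta\bigr).
\]
Splitting the risk into variance and squared bias, we conclude that
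\begin{align*}
\ee(g_i(\theta+Z)-\theta_i)^2
&=\ee\var\bigl(g_i(\theta+Z)\mid\theta\bigr)+\ee(\theta_i-m(\theta))^2\\
&\ge\var m(\theta)+\var(\theta_i-m(\theta))\ge\tfrac12\var\theta_i.
\end{align*}
Sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{adm}]
If $K$ is a single point, the LSE has zero risk there and the claim is trivial.
Otherwise, use Lemma~\ref{bias} to choose $\mu\in K$ with
$\|b(\mu)\|^2\le R(\mu)/9$. Let $\theta:=P_K(\mu+W)$, where $W$ is an independent
copy of $Z$, and let $R_g(\nu):=\ee\|g(\nu+Z)-\nu\|^2$. By Lemmas~\ref{proj}
and~\ref{bayes},
\[
\ee R_g(\theta)\ge\tfrac12\bigl(R(\mu)-\|b(\mu)\|^2\bigr)\ge\tfrac49R(\mu).
\]
On the other hand, $x\mapsto x-P_K(x)$ is $1$-Lipschitz, so
$\|e_\nu-e_\mu\|\le\|\nu-\mu\|$ for every $\nu$. Hence
$R(\nu)\le2R(\mu)+2\|\nu-\mu\|^2$. Since $\ee\|\theta-\mu\|^2=R(\mu)$, this gives
\[
\ee R(\theta)\le4R(\mu)<\infty.
\]
Therefore $\ee R_g(\theta)\ge\frac19\ee R(\theta)$. As $\theta$ takes its values
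in $K$, some $\nu\in K$ satisfies $R_g(\nu)\ge\frac19R(\nu)$.
\end{proof}

\end{document}
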